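# The turbulent cascades of a quantum vortex lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tkachenko waves, the shear oscillations of a vortex lattice, have been proposed as the source of several spectra of rotating quantum turbulence, with exponents obtained by dimensional analysis. We derive the weak turbulence of these waves from the two-dimensional rotating Gross–Pitaevskii equation, with no adjustable parameters. Soft waves interact in triads rather than quartets. Their direct cascade has a total energy spectrum $k^{-2}$ and a flat incompressible kinetic energy spectrum, instead of the proposed $k^{-1}$. Stiff waves cascade along rays with a $k^{-2}$ spectrum. At smaller scales this gives way to $k^{-1}$ or to a non-local pair of laws, $k^{-5/2}$ and $k^{1/2}$, depending on the direction of propagation. We obtain the prefactors and the crossover wave numbers, both for well-separated vortices and in the lowest Landau level.

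## 1. Introduction

A rotating superfluid is at once a fluid and a crystal, and its turbulence inherits features of both. Amette Estrada, Brachet and Mininni [1] recently mapped this turbulence in Bose–Einstein condensates (BECs). They found incompressible kinetic energy spectra $E^{(i)}\sim k^\alpha$ with $\alpha\approx-1$, $-5/3$ or $-2$, depending on the rotation rate and the interaction strength.

They also suggested that two of these laws could be cascades of Tkachenko waves, which are known to be excited in turbulent condensates [2]. A dimensional formula gave $\alpha=-1$ for soft waves ($\omega\propto k^2$, assuming four-wave interactions) and $\alpha=-2$ for stiff waves ($\omega\propto k$). Dimensional analysis cannot settle the matter, because the lattice has two intrinsic lengths. Nor does it show whether a cascade exists, which way it runs, or what part of its energy is kinetic.

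This paper answers these questions by calculation. In Sec. 2 we obtain the nonlinear Lagrangian of the lattice and review earlier work. In Sec. 3 we derive the kinetic equation and its stationary spectra, which are collected in table 1.

We use two standard approximations, the long-wave expansion and the weak turbulence closure. The results are asymptotic solutions within that framework, not theorems about the Gross–Pitaevskii equation, and no simulations are reported.

## 2. Physics of the vortex lattice

### 2.1 The Gross–Pitaevskii equation and its length scales

We consider planar motion at zero temperature, in a region where the trap balances the centrifugal force. In the rotating frame,

$$i\hbar\,\partial_t\psi=\frac{1}{2m}\left(-i\hbar\nabla-m\boldsymbol\Omega\times\mathbf r\right)^2\psi+g|\psi|^2\psi .\tag{1}$$

The equilibrium has mean mass density $\rho_0$ and a triangular lattice with cell area $\pi l^2$, where $l=\sqrt{\hbar/m\Omega}$. We measure angles from a nearest-neighbour direction and assume that the lattice has no defects.

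The second length is the Rossby radius $\lambda=c/2\Omega$, where $c$ is the sound speed. Ref. [1] uses the trap frequency $\omega_\perp$ and the interaction parameter $\mathrm I=g\rho_0/(2\hbar m\omega_\perp)$. With $c^2\simeq g\rho_0/m^2$, these give $\lambda^2/l^2\simeq \mathrm I\,\omega_\perp/2\Omega$.

There are two limits. Under rapid rotation, $\xi\ll l\ll\lambda$, where $\xi$ is the healing length. In the lowest Landau level (LLL), $\lambda\ll l$.

### 2.2 Lagrangian of the lattice

Let $\mathbf X=(X,Y)$ be labels carried by the vortices, which move with velocity $\mathbf u$. Every vortex carries one quantum of circulation. The cell averages of the fluid velocity, and of $-\hbar/m$ times the time derivative of the phase, therefore have the Clebsch form

$$\mathbf v=\nabla\Phi+\Omega(X\nabla Y-Y\nabla X)-\boldsymbol\Omega\times\mathbf r,\qquad B=-\Phi_t-\Omega(XY_t-YX_t).\tag{2}$$

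Averaging the Madelung Lagrangian of Eq. (1) gives the usual hydrodynamics of the lattice [3–5],

$$\mathcal L=\rho B-\tfrac12\rho v^2-e(\rho,\nabla\mathbf X).\tag{3}$$

Here $e$ is the energy density of the uniform lattice with the local density and unit cell. The omitted terms contain gradients of the strain or of the density, or the square of the slip $\mathbf v-\mathbf u$. They are of relative order $(kl)^2$.

Equation (2) implies

$$\nabla\times\mathbf v=2\Omega(\det\nabla\mathbf X-1)\hat{\mathbf z},\qquad \mathbf v_t+\nabla B=2\Omega\,(\det\nabla\mathbf X)\,\mathbf u\times\hat{\mathbf z}.$$

Any area-preserving map $\mathbf X$ thus admits a $\Phi$ for which $\mathbf v=0$, and then $\mathbf u=\hat{\mathbf z}\times\nabla B/2\Omega$.

We reach the neighbouring configurations by displacing the vortices by a small vector $\boldsymbol\delta$, and changing $\Phi$ by $-\Omega(X\,\delta Y-Y\,\delta X)$. By Eq. (2), this produces $\mathbf v=2\Omega\,\boldsymbol\delta\times\hat{\mathbf z}$ and adds $\mathbf u\cdot\mathbf v$ to $B$. Hence $\mathbf v$ becomes a free variable, with

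$$\mathcal L\simeq\rho\left(B+\mathbf u\cdot\mathbf v-\tfrac12v^2\right)-e .$$

Varying $\mathbf v$ gives $\mathbf v=\mathbf u$. Varying $\rho$ then gives

$$\mathcal L=p(B,\sigma)+\frac{\rho_0}{8\Omega^2}|\nabla B|^2,\qquad p=\max_\rho\,[\rho B-e(\rho,\sigma)].\tag{4}$$

The complex number $\sigma=\gamma e^{2i\vartheta}$ describes the shear of the cell, which is stretched by $e^{\gamma/2}$ along the direction $\vartheta$.

Equation (4) holds in two overlapping limits.

- For $\xi\ll l$ and $kl\ll1$, it holds at any $k\lambda$. The terms of second order in $\boldsymbol\delta$, the change of $e$ caused by $\boldsymbol\delta$, and the term $(\rho-\rho_0)u^2/2$ give relative corrections of order $kl$ or $\xi/l$.
- For $k\to0$, it holds at any $\xi/l$, because every term containing $\mathbf v$ is smaller than $p$ by two powers of $k$. In the LLL the kinetic energy per particle is constant and $l$ is the only length, so the condition is $kl\ll1$.

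Hexagonal symmetry requires

$$e=e_0(\rho)+\tfrac12\mu\gamma^2+\tfrac16\mu_3\gamma^3\cos6\vartheta+O(\gamma^4).\tag{5}$$

We define

$$c^2=\rho e_0'',\quad c_T^2=\frac\mu\rho,\quad b=\frac{\mu_3}{\mu},\quad \Gamma_1=\frac{d\ln(\rho/c^2)}{d\ln\rho},\quad \Gamma_2=\frac{d\ln\mu}{d\ln\rho}.$$

Following Ref. [6], we write the area-preserving map as the unit-time flow of $\boldsymbol\zeta=\hat{\mathbf z}\times\nabla\phi$. With $\{f,h\}=f_xh_y-f_yh_x$,

$$\mathbf X=\mathbf r-\boldsymbol\zeta+\tfrac12\boldsymbol\zeta\cdot\nabla\boldsymbol\zeta+\dots,\qquad B-B_0=2\Omega\left(\phi_t-\tfrac12\{\phi,\phi_t\}+\dots\right),$$

and $\sigma=i(\partial_x+i\partial_y)^2\phi$ to first order.

Three contributions drop out of the action:

1. The term $\rho_0(B-B_0)$ is a total derivative, since all corrections to $\phi_t$ are brackets.
2. The cubic part of $(B-B_0)^2$ is a divergence.
3. The cubic part of $\gamma^2=|\nabla\mathbf X|^2-2+O(\gamma^4)$ is a divergence minus $\mathrm{tr}(A^TA^2)$, with $A=\nabla\boldsymbol\zeta$. This trace vanishes, because $A^2$ is a multiple of the identity when $A$ is a traceless $2\times2$ matrix.

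With $s=\phi_t/c\lambda\simeq\delta\rho/\rho_0$, the remaining terms are

$$\mathcal L_2=\frac{\rho_0}{2}\left(\frac{\phi_t^2}{\lambda^2}+|\nabla\phi_t|^2\right)-\frac\mu2(\nabla^2\phi)^2,\tag{6}$$

$$\mathcal L_3=-\frac{\mu_3}{6}\mathrm{Re}\,\sigma^3+\frac{\rho_0}{2}\nabla^2\phi_t\,\{\phi,\phi_t\}+\frac{\rho_0c^2\Gamma_1}{6}s^3-\frac{\mu\Gamma_2}{2}s|\sigma|^2.\tag{7}$$

### 2.3 Elastic constants

**Rapid rotation.** For a lattice with period ratio $\tau$, the shape-dependent energy is $-(\rho\hbar\Omega/m)\ln(\sqrt{\mathrm{Im}\,\tau}\,|\eta(\tau)|^2)$, where $\eta$ is Dedekind's function [7,8]. Take $\tau=\frac12+\frac{i\sqrt3}{2}e^\gamma$, which corresponds to $\vartheta=\pi/2$, and set $z=\pi\sqrt3\,e^\gamma$. Up to a constant, the energy in units of $\rho\hbar\Omega/m$ is

$$-\tfrac12\ln z+\frac{z}{12}-2\sum_{n\ge1}\ln\left[1-(-e^{-z})^n\right].$$

Its first three derivatives at $\gamma=0$ are $0$, $1/4$ and $1.07466$. Therefore

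$$c_T=\Omega l/2,\qquad b=-4.299,\qquad\Gamma_1=0,\qquad\Gamma_2=1.\tag{8}$$

**Lowest Landau level.** Here $e=\rho\hbar\Omega/m+\beta g\rho^2/2m^2$. The Abrikosov parameter is $\beta=\sum_{\mathbf R}e^{-t}$, with $t=R^2/l^2$ and $\mathbf R$ running over the lattice [9]. A shear multiplies $t$ by $\cosh\gamma+\sinh\gamma\cos2(\theta_R-\vartheta)$. Expanding in $\gamma$ and summing over each sixfold shell gives

$$\mu=\frac{g\rho^2}{2m^2}\sum_{\mathbf R}\left(\frac{t^2}{2}-t\right)e^{-t},\qquad \mu_3=-\frac{g\rho^2}{2m^2}\sum_{\mathbf R}\frac{t^3}{4}e^{-t}\cos6\theta_R .$$

The shells $t=(2\pi/\sqrt3)\{1,3,4\}$ give $\beta=1.15960$, and $0.47652$ and $1.86926$ for the two sums. The resulting $\mu$ is the known shear modulus [10], and

$$c_T/c=0.4533,\qquad b=-3.923,\qquad\Gamma_1=0,\qquad\Gamma_2=2.\tag{9}$$

### 2.4 Tkachenko waves

Equation (6) gives the known dispersion relation [11]

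$$\omega^2=\frac{c_T^2\lambda^2k^4}{1+\lambda^2k^2}.\tag{10}$$

Waves with $k\lambda\ll1$ are soft, with $\omega=Dk^2$ and $D=c_T\lambda$. Waves with $k\lambda\gg1$ are stiff.

Stiff waves are almost non-dispersive, so we also need the dispersion due to the discreteness of the lattice. Treat $k$ and $R$ as complex numbers for the moment. The linearized point-vortex equations give Tkachenko's result [7],

$$\omega^2=\Omega^2(1-|S|^2),\qquad S=l^2\sum_{R\ne0}\frac{1-e^{i\mathbf k\cdot\mathbf R}}{R^2}=\frac{2}{l^2}\left[\wp(k)-\left(\zeta_W(k)-\tfrac14l^2\bar k\right)^2\right].$$

Here $\wp$ and $\zeta_W$ are the Weierstrass functions of the reciprocal lattice. To check the last equality, note that both sides are bounded and periodic. By Poisson summation, both have $\bar k$-derivative $\zeta_W-l^2\bar k/4$. They differ by a constant, which sixfold symmetry sets to zero.

At small $k$,

$$S=\bar k/k-l^2\bar k^2/8+14G_6k^4/l^2+\dots,$$

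where $G_6=\sum_{G\neq0}G^{-6}=-1.9190\times10^{-3}\,l^6$. Adding the correction from Eq. (10), for $\lambda^{-1}\ll k\ll l^{-1}$ we find

$$\omega=c_T\left[k-\frac{1}{2\lambda^2k}+d(\theta)k^3\right],\qquad d=\frac{l^2}{32}\left(3.439\cos6\theta-1\right).\tag{11}$$

Thus $d>0$ within $12.2^\circ$ of each nearest-neighbour direction, and $d<0$ elsewhere. The two corrections become comparable at

$$k_*=(6|d|\lambda^2)^{-1/4}.$$

### 2.5 Studies of interacting Tkachenko waves

Matveenko and Shlyapnikov [12] considered the decay of one Tkachenko quantum into two in the LLL, and found a rate proportional to $\omega$. Du, Moroz, Nguyen and Son [6] showed that the symmetries require a rate proportional to $\omega^3$. They gave the form of the soft cubic terms, with undetermined coefficients; see also Ref. [13]. The soft limit of Eq. (7) has the same form. These works do not treat cascades, and we know of no derivation of a turbulent spectrum for these waves.

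The closest turbulence result is that of Griffin, Krstulovic, L'vov and Nazarenko [14]. For two-dimensional sound with $\omega=ck(1+a^2k^2)$, they found a local $k^{-1}$ cascade. We use their method for nearly collinear triads, and their solution reappears in one of our ranges. The diffusion approximation of Sec. 3.5 comes from the theory of non-local wave turbulence [15,16].

## 3. A systematic derivation of the cascades

### 3.1 Three-wave interactions

Take three waves with $\sum\mathbf k_j=0$ and signed frequencies satisfying $\sum\omega_j=0$. Insert them in Eq. (7), using $\sigma_{\mathbf k}=-ik^2e^{2i\theta}\phi_{\mathbf k}$. The coefficient of $\phi_1\phi_2\phi_3$ is $\mu k_1^2k_2^2k_3^2\,\mathcal T$, with

$$\begin{aligned}\mathcal T={}&b\sin2(\theta_1+\theta_2+\theta_3)+\frac{(\mathbf k_1\times\mathbf k_2)_z}{2c_T^2k_1^2k_2^2k_3^2}\sum_{\rm cyc}\omega_1\omega_2(k_1^2-k_2^2)\\&+i\Big[\Gamma_1\frac{c^2}{c_T^2}s_1s_2s_3+\Gamma_2\sum_{\rm cyc}s_1\cos2(\theta_2-\theta_3)\Big],\end{aligned}\tag{12}$$

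where $s_j=\omega_j/(c\lambda k_j^2)$.

For soft waves, resonance means that the two daughter waves are perpendicular. The second term is then $O(\lambda^2k^2)$. Also $s_1=s_2=-s_3=c_T/c$, and the last sum equals $c_T/c$. Hence

$$|\mathcal T|^2=W\big(2\textstyle\sum\theta_j\big),\qquad W(\varphi)=a^2+b^2\sin^2\varphi,\qquad a=(\Gamma_2-\Gamma_1)\,c_T/c .\tag{13}$$

In the LLL $a=0.907$, while under rapid rotation $a=l/4\lambda$. Resonant triads exist and their coupling never vanishes. At small amplitude they therefore dominate the four-wave processes assumed in Ref. [1].

For stiff waves the triads are nearly collinear, so the second term is small. The third is $O(\xi/l)$. This leaves $|\mathcal T|^2=b^2\sin^26\theta$.

Now write $\phi_{\mathbf k}=(\omega/2\mu k^4)^{1/2}(a_{\mathbf k}+a^*_{-\mathbf k})$, which diagonalizes Eq. (6). In unit area the cubic Hamiltonian is $\frac12\sum Va_{\mathbf k}^*a_1a_2+{\rm c.c.}$, with $|V|^2=\omega\omega_1\omega_2|\mathcal T|^2/8\mu$. From here on frequencies are positive. The standard closure [17] gives, for $n_{\mathbf k}=\langle|a_{\mathbf k}|^2\rangle$,

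$$\partial_tn_{\mathbf k}=\frac{1}{32\pi\mu}\int d^2k_1\,\omega\omega_1\omega_2|\mathcal T|^2\left[f^k_{12}\,\delta(\omega-\omega_1-\omega_2)-2f^1_{k2}\,\delta(\omega_1-\omega-\omega_2)\right].\tag{14}$$

Here $f^k_{12}=n_1n_2-n_k(n_1+n_2)$, and $\mathbf k_2$ is fixed by momentum conservation.

The energy spectrum per unit area and angle is $E(k,\theta)=k\omega n/4\pi^2$, and $E(k)$ is its integral over $\theta$. We denote the energy flux per unit angle by $P(\theta)$ and the total flux by $\varepsilon$. All nonlinear rates scale as $\varepsilon^{1/2}$, so on any fixed range of $k$ they are small compared with the dispersive frequencies when $\varepsilon$ is small enough.

### 3.2 Constant-flux solutions

In each range below, the action density $N=k(dk/d\omega)n/4\pi^2$ obeys an equation of the form

$$\partial_tN=\int_0^\omega U(\omega_1,\omega-\omega_1)f^k_{12}\,d\omega_1-2\int_0^\infty U(\omega,\omega_2)f^1_{k2}\,d\omega_2 .\tag{15}$$

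The arguments of $U$ are the two daughter frequencies. Suppose that $U=U_0(\omega_1+\omega_2)^h\,u(y)$, where $y=\omega_1/(\omega_1+\omega_2)$. Suppose also that $u(y)=u(1-y)>0$, and that $u\sim y^r$ as $y\to0$.

Insert $n=A\omega^{-x}$ with $x>1$, and use $y$ as the variable in both integrals. This is Zakharov's transformation [17]. It gives $\partial_tN=U_0A^2\omega^{h+1-2x}F(x)$, where

$$F(x)=\int_0^1u(y)\,\frac{1-y^x-(1-y)^x}{[y(1-y)]^x}\left[1-y^\kappa-(1-y)^\kappa\right]dy,\qquad\kappa=2x-h-2 .\tag{16}$$

Near $y=0$ the integrand is $O(y^{r-x+1+\min(1,\kappa)})$. The integral therefore converges for

$$h-r<x<r+3 .\tag{17}$$

The two integrals in Eq. (15) may diverge separately. With a common low-frequency cut-off $\omega_0$, their limits in $y$ differ by $O(\omega_0^2/\omega^2)$. The resulting error is $O[(\omega_0/\omega)^{r+3-x}]$, which vanishes in the window (17).

The last bracket in Eq. (16) has the sign of $\kappa-1$, and the other factors are positive. The only stationary power law in the window is thus $x=(h+3)/2$. The flux is $U_0A^2\omega^{1-\kappa}F/(\kappa-1)$, and in the limit $\kappa\to1$ it becomes

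$$P=U_0A^2J,\qquad J=\int_0^1u\,\frac{1-y^x-(1-y)^x}{[y(1-y)]^x}\left[-y\ln y-(1-y)\ln(1-y)\right]dy .\tag{18}$$

Since $J>0$, the cascade is direct.

### 3.3 Soft waves

Let $\chi$ be the angle between $\mathbf k$ and $\mathbf k_1$.

- If $\mathbf k$ is the parent, then $k_1=k\cos\chi$, $k_2=k|\sin\chi|$, and the resonant measure is $d\chi/2D$.
- If $\mathbf k$ is a daughter, then $k_1=k/\cos\chi$, $k_2=k|\tan\chi|$, and the measure is $d\chi/(2D\cos^2\chi)$.

Equation (14) becomes

$$\partial_tn=\frac{\omega^3}{64\pi\mu D}\int_{-\pi/2}^{\pi/2}\!d\chi\left[\sin^2\!\chi\cos^2\!\chi\;W(6\theta+4\chi)f^k_{12}-\frac{2\sin^2\!\chi}{\cos^6\!\chi}\,W(6\theta+2\chi)f^1_{k2}\right].\tag{19}$$

**The isotropic part.** For isotropic $n$, averaging over $\theta$ replaces $W$ by $\overline W=a^2+b^2/2$. We obtain Eq. (15) with

$$U=\frac{\overline W\,\omega\sqrt{\omega_1\omega_2}}{512\pi^3\mu D^2},\qquad \omega=\omega_1+\omega_2.$$

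Here $h=2$ and $r=1/2$. The solution $x=5/2$ lies inside the window $3/2<x<7/2$, so the cascade is local.

To evaluate $J$, use the symmetry $y\leftrightarrow1-y$, insert a factor $y^\epsilon$, and expand $(1-y)^{-2}$. With $\mathrm B$ the Beta function,

$$\begin{aligned}J_1&=2\lim_{\epsilon\to0}\Big\{\sum_{n\ge0}\Big[\frac{n+1}{(n+\epsilon)^2}-\frac{n+1}{(n+\epsilon+\frac52)^2}\Big]+\partial_\epsilon \mathrm B(\epsilon,\tfrac32)\Big\}\\&=\tfrac32\pi^2-12\ln2+4\ln^22=8.408 .\end{aligned}$$

Setting $P=\varepsilon/2\pi$ in Eq. (18) gives

$$\boxed{E(k)=\frac{8}{\sqrt{J_1}}\left(\frac{\mu\,\varepsilon}{D\,\overline W}\right)^{1/2}k^{-2}.}\tag{20}$$

The constant $8/(J_1\overline W)^{1/2}$ equals $0.908$ under rapid rotation and $0.945$ in the LLL.

**The anisotropic part.** The coupling depends on direction, so the angular average is not enough. Insert $n=A\omega^{-5/2}$ in Eq. (19), and symmetrize under $\chi\to-\chi$ and $\chi\to\pi/2-\chi$. The part proportional to $\overline W$ cancels. What remains is

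$$\partial_tn=\frac{A^2\,b^2K\cos12\theta}{64\pi\mu D\,\omega^2},\qquad K=\int_0^{\pi/2}\frac{1-\cos^5\!\chi-\sin^5\!\chi}{\sin^3\!\chi\cos^3\!\chi}(\cos4\chi-\cos8\chi)\,d\chi .\tag{21}$$

With $Y=\sin\chi\cos\chi$ we have $\cos4\chi-\cos8\chi=24Y^2-128Y^4$. Then

$$K=24\left(\tfrac83-2\ln2\right)-128\cdot\tfrac3{14}=\tfrac{256}{7}-48\ln2 .$$

This is not zero, so the isotropic spectrum is not stationary direction by direction.

The imbalance is removed by long waves, which refract short ones. Expand the terms of Eq. (19) that contain a long wave of wave number $k|\chi|\ll k$. The terms odd in $\chi$ cancel, and so do the leading radial derivatives. The result is an angular diffusion,

$$\frac{\omega^3}{64\pi\mu D}\;2\int d\chi\,\chi^4\,\partial_\theta\!\left[W(6\theta)\,n(k|\chi|,\theta+\tfrac\pi2)\,\partial_\theta n\right].\tag{22}$$

On the spectrum $n\propto k^{-5}$, the integral $2\int d\chi\,\chi^4n$ diverges logarithmically. It equals $4LA\omega^{-5/2}$, where $L=\ln(k/k_0)$ and $k_0$ is the forcing wave number.

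A small anisotropy can therefore balance Eq. (21). For $n=A\omega^{-5/2}[1+H(\theta)/L]$, the collision integral is

$$\frac{A^2}{64\pi\mu D\,\omega^2}\left[4\,\partial_\theta(W\partial_\theta H)+b^2K\cos12\theta+O\!\left(\frac{\ln L}{L}\right)\right].$$

The largest remainder comes from the anisotropy of the long waves in Eq. (22). The other terms containing $H$ are convergent integrals multiplied by $1/L$.

Since $\partial_\theta^2W(6\theta)=72b^2\cos12\theta$, the periodic solution is $H=-(K/288)\ln W+{\rm const}$. Thus

$$n\simeq A\omega^{-5/2}\left[1-\left(\frac{8}{63}-\frac{\ln2}{6}\right)\frac{\ln(a^2+b^2\sin^26\theta)+{\rm const}}{\ln(k/k_0)}\right].\tag{23}$$

Equation (20) is therefore the leading term of the anisotropic solution as $L\to\infty$ at fixed $a$. The numerical coefficient in Eq. (23) is $0.0115$. In the LLL, the twelvefold modulation is $3.4\%/L$ from peak to trough.

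### 3.4 Stiff waves

Let $q_\perp$ be the component of $\mathbf k_1$ normal to the parent $\mathbf k$. By Eq. (11),

$$\frac{\omega-\omega_1-\omega_2}{c_T}=-\frac{kq_\perp^2}{2k_1k_2}+\frac{k^2-k_1k_2}{2\lambda^2kk_1k_2}+3d\,kk_1k_2 .$$

Resonance requires

$$\lambda^2q_\perp^2=1-\frac{k_1k_2}{k^2}+\mathrm{sgn}(d)\frac{k_1^2k_2^2}{k_*^4}.\tag{24}$$

The angles within a triad are $O(1/\lambda k_j)+O(kl)$, so at leading order each ray evolves independently. The angular diffusion caused by long partners is slower than the cascade by a factor that vanishes when $k\lambda$ and $k_*\lambda$ are large. We exclude narrow neighbourhoods of the rays on which $\sin6\theta$ or $d$ vanishes.

The two roots of Eq. (24) give a resonant measure $2k_1k_2\,dk_1/(c_Tk|q_\perp|)$. Equation (15) then holds along each ray, with

$$U=U_*\,\frac{\omega\,\omega_1^2\omega_2^2}{\lambda|q_\perp|},\qquad U_*=\frac{\lambda b^2\sin^26\theta}{64\pi^3\mu c_T^5}.\tag{25}$$

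**The range $\lambda^{-1}\ll k\ll k_*$.** Here $u=y^2(1-y)^2[1-y(1-y)]^{-1/2}$, so $h=5$ and $r=2$. The solution $x=4$ lies inside the window $3<x<5$. Equation (18) gives

$$J_2=2\int_0^1\frac{-\ln y}{1-y}\,\frac{4-2y(1-y)}{\sqrt{1-y(1-y)}}\,dy=\frac{4\pi^2}{3}+\frac{7}{144}+\frac{37}{3600}+\dots=13.22,$$

where we expanded the last factor in powers of $y(1-y)$. The spectrum is

$$\boxed{E(k,\theta)=\frac{2}{\sqrt{\pi J_2}}\left(\frac{\mu P(\theta)}{D}\right)^{1/2}\frac{k^{-2}}{|b\sin6\theta|}.}\tag{26}$$

The function $P(\theta)$ is set by the larger scales. An isotropic spectrum corresponds to $P\propto\sin^26\theta$.

**The range $k\gg k_*$ with $d>0$.** Now $U=U_*\omega_*^2\,\omega\omega_1\omega_2$, where $\omega_*=c_Tk_*$. This is the acoustic kernel of Ref. [14], with $h=3$, $r=1$, $x=3$ and $J=\pi^2$. For the vortex lattice it gives

$$E(k,\theta)=\frac{2}{\pi^{3/2}}\left(\frac{\mu P(\theta)\sqrt{6d(\theta)}}{c_T}\right)^{1/2}\frac{k^{-1}}{|b\sin6\theta|}.\tag{27}$$

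### 3.5 Stiff waves beyond the last local resonance

For $d<0$, Eq. (24) has no solution once $k_1k_2>k_*^2$. A short wave with $\omega\gg\omega_*$ can then exchange energy only with long waves of frequency $\nu<\omega_*^2/\omega$. We assume that energy is absorbed at a wave number $k_d$, with $k_*\ll k_d\ll l^{-1}$.

For these triads,

$$U=\frac{U_*\,\omega^3\nu^2}{\sqrt{1-t^2}},\qquad t=\frac{\nu\omega}{\omega_*^2}<1,\qquad f\simeq-\nu\,n_\nu\,\partial_\omega n .$$

Equation (15) splits into two coupled equations,

$$\partial_tN(\omega)=-\partial_\omega Q,\qquad Q=-2\,\partial_\omega n\int U\nu^2n_\nu\,d\nu,\tag{28}$$

$$\partial_tN(\nu)=\mathrm{St}_{\rm loc}+2\nu n_\nu\int U\,\partial_\omega n\,d\omega .\tag{29}$$

Here $\mathrm{St}_{\rm loc}$ is the collision integral among long waves, with the $h=5$ kernel of Sec. 3.4. The short waves diffuse upwards with action flux $Q$, and in doing so they damp the long waves.

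Set $n_\nu=A_L\nu^{-x}$ and $n_\omega=A_S\omega^{-x'}$. Then $Q\propto\omega^{x-x'-3}$, and the two terms in Eq. (29) scale as $\nu^{6-2x}$ and $\nu^{x'-x}$. A stationary state with non-zero flux requires

$$x=9/2,\qquad x'=3/2 .$$

The remaining integrals are

$$\beta_1=\int_0^1\frac{t^{-1/2}\,dt}{\sqrt{1-t^2}}=2.622,\qquad\beta_2=\int_0^1\frac{t^{1/2}\,dt}{\sqrt{1-t^2}}=1.198 .$$

The stationary equations become

$$Q=3\beta_1U_*\omega_*A_LA_S,\qquad A_LF(9/2)=3\beta_2\omega_*^3A_S .\tag{30}$$

The exponent $9/2$ lies in the window $3<x<5$ and has $\kappa=2$. Hence $F(9/2)$ is finite and positive, and both amplitudes can be positive. Expanding Eq. (16) in Beta functions gives $F(9/2)=27.4$. Therefore

$$\boxed{E\propto k^{-5/2}\quad(k_*^2/k_d\ll k\ll k_*),\qquad E\propto k^{1/2}\quad(k_*\ll k\ll k_d),}\tag{31}$$

with $A_S=7.6\,A_L/\omega_*^3$ and $Q=60\,U_*A_L^2/\omega_*^2$.

On this solution, the term $n_\omega n_{\omega+\nu}$ omitted from $f$ is of relative order $(\omega_*/\omega)^{5/2}$ at fixed $t$. For $k\ll k_*^2/k_d$, the integral in Eq. (29) is cut off by the absorber. The damping rate then scales as $\nu^3$, against $\nu^2$ for the local transfer in the same normalization, and Eq. (26) is recovered.

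### 3.6 The incompressible kinetic energy

We define $E^{(i)}$ from the solenoidal part of $\sqrt\rho\,\mathbf v$ [18], with $\mathbf v$ measured in the rotating frame.

Under rapid rotation, this field is $\sqrt{\rho_0}\,\hat{\mathbf z}\times\nabla\phi_t$ at $kl\ll1$. The two terms with time derivatives in Eq. (6) together hold half of the wave energy. Thus

$$E^{(i)}=\frac12\,\frac{\lambda^2k^2}{1+\lambda^2k^2}\,E .\tag{32}$$

In the LLL, $\psi$ is an analytic function multiplied by $e^{-r^2/2l^2}$. The Cauchy–Riemann equations give $\sqrt\rho\,\mathbf v=(\hbar/m)\hat{\mathbf z}\times\nabla\sqrt\rho$ exactly.

Let $Z=\langle|\psi|\rangle/\langle|\psi|^2\rangle^{1/2}$ for the undeformed lattice. By hexagonal symmetry, shear does not change $Z$ at first order. The cell average of $\sqrt\rho$ therefore fluctuates by $Z\sqrt{\rho_0}\,s/2$. The compression energy $\rho_0c^2s^2/2$ is half of the total, so

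$$E^{(i)}=\frac{Z^2\hbar^2k^2}{8m^2c^2}\,E .\tag{33}$$

In both limits the soft cascade (20) has a **flat** incompressible kinetic energy spectrum. For stiff waves, $E^{(i)}=E/2$.

### 3.7 Scaling laws of lattice turbulence

**Table 1.** Spectra of weak Tkachenko wave turbulence. The stiff ranges require $\lambda\gg l$. For $d<0$ and $k_d\gg k_*$, the range in the second row ends at $k_*^2/k_d$.

| Waves | Range | $E$ | $E^{(i)}$ | Estimate in Ref. [1] |
|---|---|---|---|---|
| Soft | $k\ll\lambda^{-1},\,l^{-1}$ | $k^{-2}$ | $k^{0}$ | $k^{-1}$ |
| Stiff | $\lambda^{-1}\ll k\ll k_*$ | $k^{-2}$ | $k^{-2}$ | $k^{-2}$ |
| Stiff, $d>0$ | $k_*\ll k\ll l^{-1}$ | $k^{-1}$ | $k^{-1}$ | $k^{-2}$ |
| Stiff, $d<0$ | $k_*^2/k_d\ll k\ll k_*$ | $k^{-5/2}$ | $k^{-5/2}$ | $k^{-2}$ |
| Stiff, $d<0$ | $k_*\ll k\ll k_d$ | $k^{1/2}$ | $k^{1/2}$ | $k^{-2}$ |

The intrinsic crossovers depend on the two parameters of Ref. [1] only through $\mathrm I\,\omega_\perp/\Omega$.

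The soft estimate of Ref. [1] does not hold. Setting the number of interacting waves to three in the dimensional formula would give $-3/2$, which is also incorrect. The stiff estimate holds in one range, where its origin is the dispersion caused by compressibility.

The simulations of Ref. [1] cannot test table 1 quantitatively. They are three-dimensional and freely decaying, and their spectra include the rigid rotation. They also have $\lambda/l\lesssim7$, so typically $k_*\lambda\lesssim3$.

Their $k^{-1}$ range lies at scales smaller than the inter-vortex distance. It is therefore distinct from Eq. (27), and our results favour their other explanation for it, the velocity field of individual vortices. Their $k^{-5/3}$ range appears when the lattice is disrupted, which is outside the present theory.

## 4. Conclusions

We have replaced the dimensional estimates for Tkachenko wave turbulence with solutions of a kinetic equation whose coefficients follow from the Gross–Pitaevskii energy. Soft waves sustain a local, direct, three-wave cascade that becomes isotropic logarithmically. Its total energy spectrum is $k^{-2}$ and its incompressible kinetic energy spectrum is flat. Stiff waves cascade along rays, first as $k^{-2}$ and then in one of two ways selected by the orientation of the lattice.

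Three questions remain open. First, we have solved each range asymptotically, but not the crossovers between them or the special rays excluded in Sec. 3.4. Second, we have not shown that these stationary states are stable. A forced two-dimensional simulation could test this together with the prefactor of Eq. (20). Third, in three dimensions the vortices can bend, and the competition between these cascades and the transfer to Kelvin and inertial waves remains to be determined.
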